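\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm}
\usepackage{enumerate,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\alt}{\mathrm{alt}}

\title{Asymptotically Optimal Reconstruction Codes\\ for Two Insertions and Two Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reconstruction code lets a receiver recover a codeword from any $N$ distinct noisy reads. For the channel that inserts exactly two symbols, the minimum redundancy at length $n$ was known asymptotically only for $N\ge5$. For $N=2,3,4$, the best upper bounds had leading terms $3\log n$, $3\log n$ and $2\log n$. In this paper, all three are reduced to the optimal value $\log n$. Over any fixed alphabet, we construct codes with redundancy $\log n+O(\log\log n)$ for $N=3,4$ and $\log n+O(\sqrt{\log n\log\log n})$ for $N=2$. The same codes are asymptotically optimal for two deletions.
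\end{abstract}

\section{Introduction}
In Levenshtein's sequence reconstruction problem \cite{Lev01}, a receiver holds $N$ distinct corrupted copies of a sequence, called \emph{reads}, and must identify the sequence without error. In DNA storage and racetrack memories, $N$ is dictated by the device. This led Cai et al.\ \cite{CKNY} and Chrisnata et al.\ \cite{CKY} to fix $N$ and ask for the least redundancy of a code whose words are determined by any $N$ reads. For a single insertion or deletion, these papers give the asymptotic answer for every $N$.

For two errors, the case $N=1$ is the classical problem of correcting two deletions. Its optimal redundancy is at least $2\log n-O(1)$ \cite{Lev66}, where all logarithms are to base two. Guruswami and H{\aa}stad \cite{GH} gave explicit binary codes with redundancy $4\log n+O(\log\log n)$, and En Gad \cite{EnGad} recently proved that $3\log n+O(\log\log n)$ is attainable. For binary two-insertion channels, Ye, Liu, Zhang and Ge \cite{YLZG} found the leading term of the optimal redundancy for every $N\ge5$. For $2\le N\le4$, their main theorem gives only the order $\Theta(\log n)$, and they left the construction of good codes as an open problem. To our knowledge, the best bounds in this range are those of Sun and Ge, proved first for binary deletion channels \cite{SG23} and then for insertions and deletions over any fixed alphabet \cite{SG25}. These bounds exceed the lower bound $\log n-O(1)$ by a factor of two or three.

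In this paper, we show that the lower bound has the correct leading term for each of $N=2,3,4$; see Table~\ref{tb}. Together with \cite{YLZG}, this determines the optimal redundancy of binary two-insertion reconstruction codes asymptotically for all $N\ge2$. In particular, to leading order, a second read saves at least half of the redundancy, and the next $n+1$ reads save nothing more. We do not improve the bounds for $N=1$.

\begin{table}[ht]
\centering
\caption{Redundancy for two insertions, or two deletions, over a fixed alphabet}\label{tb}
\begin{tabular}{c|c|c|c}
\hline
$N$&Previous upper bound \cite{SG23,SG25}&This paper&Lower bound\\
\hline
$2$&$3\log n+O(\log\log n)$&$\log n+O(\sqrt{\log n\log\log n})$&$\log n-O(1)$\\
$3$&$3\log n+O(1)$&$\log n+O(\log\log n)$&$\log n-O(1)$\\
$4$&$2\log n+O(\log\log n)$&$\log n+O(\log\log n)$&$\log n-O(1)$\\
\hline
\end{tabular}
\end{table}

Our starting point is that two typical sequences with two common reads differ in at most three short patches. This is a coarse counterpart of the characterizations in \cite{YLZG,SG23,SG25}. One checksum of Varshamov--Tenengolts (VT) type, applied to suitable context-dependent weights, excludes two distant patches. It also forces the positions of three patches to satisfy an approximate linear equation. We exclude the solutions of this equation at a cost of $o(\log n)$ bits, using Behrend's sphere construction \cite{Behrend}.

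Several ingredients have precedents. Gabrys et al.\ \cite{GGRW} used markers to correct one deletion or one transposition with a single large checksum. Balance constraints on subwords appear in \cite{SG24}, and treating distant edits as additive changes of a substring statistic is central to \cite{EnGad}. Our checks on short windows are arranged as in \cite[Section V]{YLZG}. Yekhanin \cite{Yek} used Behrend's construction for nonbinary codes of Hamming distance four with redundancy $\log n+O(\sqrt{\log n})$. Its use there relies on symbols keeping their positions, which fails under insertions. The main new step here is to interpolate Behrend-type labels by slowly varying functions, on $O(\log\log n)$ scales, so that the checksums are almost insensitive to shifts.

Section~\ref{sec_not} fixes the notation and recalls the lower bound. Section~\ref{sec_pre} describes the pairs of sequences that share two reads. The codes for $N\in\{3,4\}$ are given in Section~\ref{sec_3} and are refined to $N=2$ in Section~\ref{sec_2}. Section~\ref{sec_con} lists some remaining questions.

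\section{Notations and Problem Statement}\label{sec_not}
Fix $q\ge2$ and let $\Sigma_q=\{0,\ldots,q-1\}$. Throughout, $n$ is sufficiently large in terms of $q$, and implied constants depend only on $q$. The length of a sequence $\bm x$ is $|\bm x|$, and $\bm x[i:j]=x_i\cdots x_j$ is called a \emph{subword} of $\bm x$. We call $\bm x$ \emph{$p$-periodic} if $x_i=x_{i+p}$ whenever both sides are defined. For distinct $a,b\in\Sigma_q$, let $\alt_\ell(a,b)$ be the sequence $abab\cdots$ of length $\ell$. All intervals consist of integers.

Let $I_t(\bm x)$ and $D_t(\bm x)$ be the sets of sequences obtained from $\bm x$ by exactly $t$ insertions and exactly $t$ deletions, respectively. Recall that $|I_1(\bm x)|=(q-1)(|\bm x|+1)+1$, and that $|D_1(\bm x)|$ is the number of runs of $\bm x$.

\begin{dfn}
A set $\mathcal C\subseteq\Sigma_q^n$ is an \emph{$(n,N;B^{I(2)})$-reconstruction code} if $|I_2(\bm x)\cap I_2(\bm y)|<N$ for all distinct $\bm x,\bm y\in\mathcal C$. Its \emph{redundancy} is $n\log q-\log|\mathcal C|$, and $\rho_q(n,N;B^{I(2)})$ is the least redundancy of such a code. Replacing $I_2$ by $D_2$ defines $\rho_q(n,N;B^{D(2)})$.
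\end{dfn}

Both quantities are nonincreasing in $N$. The following bounds are standard; compare \cite[Section III]{YLZG}.

\begin{lem}\label{lem_lower}
If $N\le n+3$, then $\rho_q(n,N;B^{I(2)})\ge\log n-1$. If $N\le n/4-2$, then $\rho_q(n,N;B^{D(2)})\ge\log n-O(1)$.
\end{lem}
\begin{IEEEproof}
If $\bm z\in I_1(\bm x)\cap I_1(\bm y)$, then $I_2(\bm x)\cap I_2(\bm y)$ contains $I_1(\bm z)$, which has at least $n+3$ elements. So the $1$-insertion balls of the codewords are disjoint, and $|\mathcal C|\le q^{n+1}/((q-1)n)\le2q^n/n$.

For deletions, consider the codewords with at least $n/4$ runs. A deletion removes at most two runs, so the same argument shows that their $1$-deletion balls are disjoint. Hence there are at most $4q^{n-1}/n$ of them. By the Chernoff bound, only $q^ne^{-\Omega(n)}$ sequences have fewer than $n/4$ runs.
\end{IEEEproof}

\section{Preliminary Results}\label{sec_pre}
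In this section, we describe the pairs $\bm x,\bm y$ with $|I_2(\bm x)\cap I_2(\bm y)|\ge2$. We begin with the known answer for one insertion \cite[Proposition 9]{CKNY}, and include its short proof. As in \cite{YLZG}, the definition below covers sequences at Hamming distance one.

\begin{dfn}
Two sequences are \emph{Type-A confusable} if they have the form $\bm u\,\alt_\ell(a,b)\,\bm v$ and $\bm u\,\alt_\ell(b,a)\,\bm v$, where $a\ne b$ and $\ell\ge1$.
\end{dfn}

\begin{lem}\label{lem_A}
Distinct sequences $\bm x,\bm y$ of equal length satisfy $|I_1(\bm x)\cap I_1(\bm y)|\le2$. If equality holds, they are Type-A confusable.
\end{lem}
\begin{IEEEproof}
Let $\bm z\in I_1(\bm x)\cap I_1(\bm y)$. If $z_1\ne x_1$ then $\bm z=z_1\bm x$, and if $z_1\ne y_1$ then $\bm z=z_1\bm y$. These cannot both happen. So a common first symbol of $\bm x$ and $\bm y$ also begins every such $\bm z$, and can be removed from all of them. The same holds for a common last symbol. We may thus assume that $x_1\ne y_1$ and $x_\ell\ne y_\ell$, where $\ell=|\bm x|$. Then $\bm z\in\{y_1\bm x,x_1\bm y\}$ and, symmetrically, $\bm z\in\{\bm yx_\ell,\bm xy_\ell\}$. If there are two such $\bm z$, comparing last symbols gives $y_1\bm x=\bm yx_\ell$ and $x_1\bm y=\bm xy_\ell$. Hence $y_{t+1}=x_t$ and $x_{t+1}=y_t$ for $t<\ell$, as required.
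\end{IEEEproof}

From now on, let
\[
P=16q^8\lceil\log n\rceil .
\]
The five sequences $\bm m_r=10^r1$, $2\le r\le6$, are called \emph{markers}. A sequence of any length is \emph{dense} if each of its subwords of length $P$ contains all five markers as subwords. Subwords of dense sequences are dense. Since $\bm m_4$ is not $p$-periodic for any $1\le p\le4$,
\begin{equation}\label{eq_per}
\text{a $p$-periodic subword of a dense sequence has length less than $P$ if $1\le p\le4$.}
\end{equation}

\begin{dfn}\label{df_dec}
Let $1\le k\le3$. A \emph{$k$-decomposition} of $\bm x,\bm y\in\Sigma_q^n$ is a pair of factorizations
\begin{equation}\label{eq_dec}
\bm x=\bm u_0\bm a_1\bm u_1\cdots\bm a_k\bm u_k,\qquad
\bm y=\bm u_0\bm b_1\bm u_1\cdots\bm b_k\bm u_k,
\end{equation}
with empty factors allowed, such that
\begin{itemize}
\item $|\bm a_i|,|\bm b_i|\le50P$ for $1\le i\le k$, and $|\bm u_i|\ge2P$ for $1\le i<k$;
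\item the \emph{offsets} $e_i=\sum_{j\le i}(|\bm b_j|-|\bm a_j|)$ satisfy $|e_i|\le2$.
\end{itemize}
The pair $(\bm a_i,\bm b_i)$ is the $i$th \emph{patch}, and its \emph{position} is $p_i=|\bm u_0\bm a_1\cdots\bm u_{i-1}|+1$. The \emph{span} is $L=p_k-p_1$. A patch is \emph{visible} if $|\bm a_i|-|\bm b_i|=\pm1$, or if $\bm a_i$ and $\bm b_i$ are Type-A confusable.
\end{dfn}

\begin{lem}\label{lem_struct}
Let $\bm x\ne\bm y\in\Sigma_q^n$ be dense, with $|I_2(\bm x)\cap I_2(\bm y)|\ge2$. Then at least one of the following holds:
\begin{enumerate}[(i)]
\item there is a $1$-decomposition;
\item there is a $2$-decomposition with at least one visible patch;
\item there is a $3$-decomposition with three visible patches, and $|I_2(\bm x)\cap I_2(\bm y)|=2$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Consider lattice paths from $(0,0)$ to $(n,n)$ with three kinds of labelled steps. A horizontal step $(i-1,j)\to(i,j)$ has label $x_i$. A vertical step $(i,j-1)\to(i,j)$ has label $y_j$. A diagonal step $(i-1,j-1)\to(i,j)$ is allowed only if $x_i=y_j$, and has this symbol as its label. A path with $t$ horizontal steps has $t$ vertical steps, and its labels spell an element of $I_t(\bm x)\cap I_t(\bm y)$.

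Let $h\in\{1,2\}$ be least with $I_h(\bm x)\cap I_h(\bm y)\ne\emptyset$. Every path has at least $h$ horizontal steps; call it \emph{shortest} if it has exactly $h$. Each $\bm z\in I_h(\bm x)\cap I_h(\bm y)$ is spelled by a shortest path. Indeed, embed $\bm x$ and $\bm y$ in $\bm z$. By the minimality of $h$, each position of $\bm z$ is used by $\bm x$ only, by $\bm y$ only, or by both, and this specifies the steps. If $h=1$, choose one shortest path. If $h=2$, choose $\min\{3,|I_2(\bm x)\cap I_2(\bm y)|\}$ shortest paths that spell distinct sequences.

\textbf{Step 1: a common factorization.} Mark the column $i$ if some point $(i,j)$ is an endpoint of a non-diagonal step of a chosen path. At most $24$ columns are marked. Divide them into groups by cutting between consecutive marked columns at distance at least $2P$. Let the groups, from left to right, extend from $\alpha_i$ to $\alpha_i'$ for $1\le i\le k$. Then $\alpha_i'-\alpha_i\le46P$.

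Between columns $\alpha_i'$ and $\alpha_{i+1}$, each chosen path follows a diagonal $\{(t,t+e)\}$ with $|e|\le2$. Suppose that two of the paths use values $e<e'$. Then $y_{t+e}=x_t=y_{t+e'}$ for $\alpha_i'<t\le\alpha_{i+1}$, which contradicts \eqref{eq_per}. So all chosen paths share this diagonal segment; let $\bm u_i$ be the sequence it spells. They also share the diagonal segments from $(0,0)$ to $(\alpha_1,\alpha_1)$ and from $(\alpha_k',\alpha_k')$ to $(n,n)$, which give $\bm u_0$ and $\bm u_k$. We obtain \eqref{eq_dec} with $\bm a_i=\bm x[\alpha_i+1:\alpha_i']$ and $|\bm b_i|\le|\bm a_i|+2$. The length and offset conditions of Definition~\ref{df_dec} hold.

\textbf{Step 2: counting steps.} All chosen paths cross the $i$th patch between the same two points. They use the same number $h_i$ of horizontal steps there, since otherwise exchanging pieces would give a path with fewer than $h$ horizontal steps. Hence they also use the same number $v_i$ of vertical steps, and
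\[
h_i-v_i=|\bm a_i|-|\bm b_i|,\qquad h_i+v_i\ge1,\qquad \sum_ih_i=\sum_iv_i=h .
\]
If $h=1$, this gives (i) or (ii) at once.

Let $h=2$. In the $i$th patch, each chosen path spells a common supersequence of $\bm a_i$ and $\bm b_i$ of length $|\bm a_i|+v_i=|\bm b_i|+h_i$. This sequence is unique if $h_i=0$ or $v_i=0$. As the chosen paths spell distinct sequences, there is a patch $i$ in which two different sequences are spelled, and so $h_i,v_i\ge1$.

If $(h_i,v_i)=(2,2)$, we have (i). If $(h_i,v_i)$ is $(2,1)$ or $(1,2)$, we have (ii). Suppose that $(h_i,v_i)=(1,1)$. Then $\bm a_i\ne\bm b_i$ by the minimality of $h$, so the patch is visible by Lemma~\ref{lem_A}. One horizontal and one vertical step remain. If they lie in the same patch, we have (ii). Otherwise $k=3$, and the other two patches are visible and spell unique sequences. By Lemma~\ref{lem_A}, the chosen paths then spell at most two sequences. Thus $|I_2(\bm x)\cap I_2(\bm y)|=2$, and (iii) holds.
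\end{IEEEproof}

\section{Reconstruction Codes for $N\in\{3,4\}$}\label{sec_3}
By Lemma~\ref{lem_struct}, it is enough to exclude cases (i) and (ii). We can afford only one checksum of about $\log n$ bits. We therefore first replace the symbols by integer weights whose sum is changed by every visible patch. The weights will have mean zero, so that shifting a long subword has little effect on their VT checksum.

Put $\sigma(a)=1+q(a-1)$ for $1\le a<q$, and $\sigma(0)=-\sum_{a\ge1}\sigma(a)$. The values of $\sigma$ are distinct, sum to zero, are congruent to $1$ modulo $q$, and have absolute value at most $q^3$. For $q=2$ they are $\pm1$.

Let $\bm x$ be a sequence of any length and let $1\le t\le|\bm x|$. Put $d_1(\bm x,t)=1$. For $2\le r\le6$, put
\begin{equation}\label{eq_d}
d_r(\bm x,t)=\min\{P,\,t-t_r\},
\end{equation}
where $t_r$ is the largest index smaller than $t$ at which an occurrence of $\bm m_r$ ends, and $t_r=0$ if there is none. If $\bm x$ is dense, then $d_r(\bm x,t)=t-t_r$. With $\Lambda=6q^3P^2$, define
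\[
\varphi_t(\bm x)=\sigma(x_t)\sum_{r=1}^6\Lambda^{r-1}d_r(\bm x,t),\qquad
S(\bm x)=\sum_t\varphi_t(\bm x),\qquad
F(\bm x)=\sum_tt\,\varphi_t(\bm x).
\]
Since $q\mid\Lambda$ and the markers have length at most $8\le P$, the weights have the following properties.
\begin{itemize}
\item[(W1)] $\varphi_t(\bm x)\equiv1\pmod q$, and $|\varphi_t(\bm x)|\le A$, where $A=6q^3P\Lambda^5=O(P^{11})$.
\item[(W2)] $\varphi_t(\bm x)$ is determined by $\bm x[1:t]$. If $t>2P$, it is determined by the subword $\bm x[t-2P:t]$ alone, regardless of $t$.
\end{itemize}

\begin{lem}\label{lem_flip}
If $\bm x$ and $\bm y$ are dense and Type-A confusable, then $S(\bm x)\ne S(\bm y)$.
\end{lem}
\begin{IEEEproof}
Let $\bm x[i:j]=\alt_\ell(a,b)$ and $\bm y[i:j]=\alt_\ell(b,a)$, with $\bm x$ and $\bm y$ equal elsewhere. By \eqref{eq_per}, $\ell<P$. We have $S(\bm x)-S(\bm y)=\sum_{r=1}^6\Lambda^{r-1}\Delta_r$, where
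\[
\Delta_r=\sum_t\bigl(\sigma(x_t)d_r(\bm x,t)-\sigma(y_t)d_r(\bm y,t)\bigr).
\]
Only the indices $t\in[i,j+2P]$ contribute, so $|\Delta_r|<3P\cdot2q^3P=\Lambda$. It therefore suffices to find one nonzero $\Delta_r$. If $\ell$ is odd, then $\Delta_1=\sigma(a)-\sigma(b)\ne0$.

Let $\ell$ be even. Suppose that an occurrence of a marker in $\bm x$ meets $[i,j]$. Its run of zeros meets $[i-1,j+1]$. This run has length at least two, so it is not contained in $[i,j]$, and hence it contains $i-1$ or $j+1$. Thus $\bm x$ has at most two such occurrences, and likewise for $\bm y$. As there are five markers, some $\bm m_r$ has no occurrence meeting $[i,j]$ in either sequence. Then $\bm m_r$ occurs at the same places in $\bm x$ and $\bm y$, so $d_r(\bm x,t)=d_r(\bm y,t)$ for all $t$. By density, $d_r(\bm x,i+s)=d_r(\bm x,i)+s$ for $0\le s<\ell$. Consequently,
\[
\Delta_r=(\sigma(a)-\sigma(b))\sum_{s=0}^{\ell-1}(-1)^s\bigl(d_r(\bm x,i)+s\bigr)=-\frac\ell2(\sigma(a)-\sigma(b)),
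\]
which is nonzero.
\end{IEEEproof}

Let $\mathcal R$ be the set of dense sequences $\bm x\in\Sigma_q^n$ such that
\begin{equation}\label{eq_bal}
\Bigl|\sum_{t\in J}\varphi_t(\bm x)\Bigr|\le A\sqrt{P|J|}\quad\text{for every interval }J\subseteq[1,n].
\end{equation}

\begin{lem}\label{lem_R}
$|\mathcal R|\ge q^n/2$.
\end{lem}
\begin{IEEEproof}
Choose $\bm x$ uniformly at random. A subword of length $P$ consists of $P/8$ independent blocks of length $8$, each of which begins with a given marker with probability at least $q^{-8}$. So $\bm x$ fails to be dense with probability at most $5n\exp(-Pq^{-8}/8)\le5/n$.

Each $d_r(\bm x,t)$ depends only on $x_1,\ldots,x_{t-1}$, while $\sigma(x_t)$ has mean zero. Hence the $\varphi_t(\bm x)$ are martingale differences bounded by $A$. By the Azuma--Hoeffding inequality, \eqref{eq_bal} fails for a given $J$ with probability at most $2e^{-P/2}$. Finally, $5/n+2n^2e^{-P/2}\le1/2$.
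\end{IEEEproof}

Given a decomposition \eqref{eq_dec}, define the \emph{charge} of the $i$th patch to be the integer
\[
\delta_i=S(\bm u_{i-1}\bm a_i\bm u_i)-S(\bm u_{i-1}\bm b_i\bm u_i).
\]
By (W1), $\delta_i\equiv|\bm a_i|-|\bm b_i|\pmod q$. Together with Lemma~\ref{lem_flip}, applied to the two subwords in the definition of $\delta_i$, this gives the following.

\begin{cor}\label{cor_vis}
In a decomposition of two dense sequences, every visible patch has nonzero charge.
\end{cor}

For $g:\mathbb Z\to\mathbb Z$, let $\Phi_g(\bm x)=\sum_tg(t)\varphi_t(\bm x)$. Call $t$ a \emph{corner} of $g$ if $g(t+1)-g(t)\ne g(t)-g(t-1)$. The next lemma says that, when $g$ has few corners, the patches act on $\Phi_g$ almost like substitution errors of values $\delta_i$ at the positions $p_i$. It is proved in Appendix~\ref{app_sum}. Put
\[
K=P^{14}.
\]

\begin{lem}\label{lem_sum}
Let $\bm x,\bm y\in\mathcal R$ have a $k$-decomposition with $k\in\{2,3\}$ and span $L$. Then $|\delta_i|\le K$ for all $i$. Moreover, if $|g(t+1)-g(t)|\le\lambda$ for all $t$, and $g$ has at most $m$ corners in $[p_1,p_k]$, then
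\[
\Bigl|\Phi_g(\bm x)-\Phi_g(\bm y)-\sum_{i=1}^k\delta_ig(p_i)\Bigr|\le K\lambda(m+1)\sqrt L .
\]
\end{lem}

Decompositions of small span are handled by checks on short windows. Let $\kappa\ge2$ be an integer constant, and put $W=2K^\kappa$ and $Q=q^2(2W+2)^4+1$. Join two distinct sequences of the same length, at most $2W$, if their $2$-insertion balls intersect. A neighbor of a sequence is obtained by two insertions followed by two deletions, so all degrees in this graph are less than $Q$. Fix a proper coloring $\psi$ with colors in $\mathbb Z_Q$. For $\bm x\in\Sigma_q^n$ and $0\le j<n/W$, let $\bm x^{(j)}=\bm x[jW+1:\min\{(j+2)W,n\}]$. Define, in $\mathbb Z_Q$,
\[
\Psi_0(\bm x)=\sum_{j\text{ even}}\psi(\bm x^{(j)}),\qquad
\Psi_1(\bm x)=\sum_{j\text{ odd}}\psi(\bm x^{(j)}).
\]
For $\bm\theta\in\mathbb Z_{4K}\times\mathbb Z_{4Kn}\times\mathbb Z_Q^2$, our code is
\[
\mathcal C_\kappa(n;\bm\theta)=\bigl\{\bm x\in\mathcal R:\ \bigl(S(\bm x)\bmod4K,\ F(\bm x)\bmod4Kn,\ \Psi_0(\bm x),\ \Psi_1(\bm x)\bigr)=\bm\theta\bigr\}.
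\]

\begin{lem}\label{lem_left}
Let $\bm x\ne\bm y\in\mathcal C_\kappa(n;\bm\theta)$ satisfy $|I_2(\bm x)\cap I_2(\bm y)|\ge2$. Then $|I_2(\bm x)\cap I_2(\bm y)|=2$, and there is a $3$-decomposition with span $L>K^\kappa$ such that
\begin{equation}\label{eq_rel}
0<|\delta_i|\le K\quad(i=1,2,3),\qquad\sum_i\delta_i=0,\qquad\Bigl|\sum_i\delta_ip_i\Bigr|\le K\sqrt L .
\end{equation}
\end{lem}
\begin{IEEEproof}
Take a decomposition provided by Lemma~\ref{lem_struct}, and suppose first that $L\le K^\kappa$. Then $\bm x$ and $\bm y$ agree outside an interval of at most $K^\kappa+50P\le W$ positions. This interval lies in some window, say the $j$th. So $\bm x^{(j)}\ne\bm y^{(j)}$, while $\bm x^{(j')}=\bm y^{(j')}$ for all other $j'\equiv j\pmod2$. Removing the first symbol from each of two sequences and from a common supersequence leaves a common supersequence, and the same holds for the last symbol. Hence $I_2(\bm x^{(j)})\cap I_2(\bm y^{(j)})\ne\emptyset$. It follows that $\psi(\bm x^{(j)})\ne\psi(\bm y^{(j)})$, so one of $\Psi_0,\Psi_1$ separates $\bm x$ from $\bm y$. This is a contradiction.

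Thus $L>K^\kappa$, and in particular $k\ge2$. Lemma~\ref{lem_sum}, with $g(t)=1$ and with $g(t)=t$, gives
\[
S(\bm x)-S(\bm y)=\sum_i\delta_i,\qquad
\Bigl|F(\bm x)-F(\bm y)-\sum_i\delta_ip_i\Bigr|\le K\sqrt L .
\]
So $|S(\bm x)-S(\bm y)|\le3K$ and $|F(\bm x)-F(\bm y)|\le3K(n+1)+K\sqrt n<4Kn$. By the definition of the code, both differences are zero. This proves the last two relations in \eqref{eq_rel}.

In case (ii) of Lemma~\ref{lem_struct}, Corollary~\ref{cor_vis} now gives $\delta_1=-\delta_2\ne0$. Then $L\le|\delta_1p_1+\delta_2p_2|\le K\sqrt L$, so $L\le K^2\le K^\kappa$, a contradiction. Therefore case (iii) holds, and all three charges are nonzero by Corollary~\ref{cor_vis}.
\end{IEEEproof}

\begin{thm}\label{thm_3}\textup{($N=3$)}
For each fixed $\kappa\ge2$ and each $\bm\theta$, the set $\mathcal C_\kappa(n;\bm\theta)$ is an $(n,3;B^{I(2)})$-reconstruction code. For some $\bm\theta$, its redundancy is at most $\log n+O(\log\log n)$.
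\end{thm}
\begin{IEEEproof}
The first claim is contained in Lemma~\ref{lem_left}. The $16K^2Q^2n$ codes partition $\mathcal R$. By Lemma~\ref{lem_R}, one of them has redundancy at most $\log(32K^2Q^2n)$. Both $K$ and $Q$ are bounded by fixed powers of $\log n$.
\end{IEEEproof}

The same code works for $N=4$, and its leading term is optimal in both cases by Lemma~\ref{lem_lower}.

\section{Reconstruction Codes for $N=2$}\label{sec_2}
It remains to separate the pairs described in Lemma~\ref{lem_left}. Relation \eqref{eq_rel} says that one of the three positions is close to a weighted average of the other two, with small integer weights. Behrend's construction \cite{Behrend} was designed to avoid such averages. We need the following version, proved in Appendix~\ref{app_B}, which labels all integers and allows a small error.

\begin{lem}\label{lem_B}
There is an absolute constant $\gamma$ with the following property. For every real $T\ge K$, there are a positive integer $M$ with $\log M\le\gamma\sqrt{\log T\log K}$ and a map $c:\mathbb Z\to[0,M-1]$ such that
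\[
\delta_1c(\beta_1)+\delta_2c(\beta_2)+\delta_3c(\beta_3)\ne0
\]
whenever the integers $\delta_i,\beta_i$ satisfy the following conditions:
\begin{itemize}
\item $0<|\delta_i|\le K$ for all $i$, and $\sum_i\delta_i=0$;
\item $0<\max_i\beta_i-\min_i\beta_i\le T$, and $|\sum_i\delta_i\beta_i|\le4K$.
\end{itemize}
\end{lem}

The map $c$ has too many corners for Lemma~\ref{lem_sum} to be useful. We will therefore label long blocks of positions and interpolate linearly between adjacent blocks. The blocks must be shorter than the span, so that they separate the outer patches. They must also be long enough to keep the error term small. No single block length suits all spans, so we use several.

Fix an integer $\kappa$ with $4/\kappa+\gamma/\sqrt\kappa\le1/10$. Let
\[
T_j=n^{(9/10)^j},\qquad\mathcal J=\{j\ge0:T_j>K^\kappa\}.
\]
For $j\in\mathcal J$, let $M_j$ and $c_j$ be given by Lemma~\ref{lem_B} with $T=T_j$, and put $w_j=\lceil T_j^{4/5}\rceil$. Since $\log(8KM_j)\le4\log K+\gamma\sqrt{\log T_j\log K}$, the choice of $\kappa$ yields
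\begin{equation}\label{eq_small}
8KM_j\le T_j^{1/10}.
\end{equation}

Let $s\in\{0,1,2,3\}$. Each integer $t$ can be written uniquely as
\begin{equation}\label{eq_block}
t=sw_j+4w_j\beta+\tau,\qquad\beta\in\mathbb Z,\quad0\le\tau<4w_j .
\end{equation}
Define
\[
g_{j,s}(t)=w_jc_j(\beta)+\max\{0,\tau-3w_j\}\bigl(c_j(\beta+1)-c_j(\beta)\bigr).
\]
This function equals $w_jc_j(\beta)$ on the first three quarters of block $\beta$, and moves linearly to $w_jc_j(\beta+1)$ over the last quarter. Its increments have absolute value at most $M_j$, and its corners are multiples of $w_j$. We record only a rounded value of the corresponding checksum:
\[
G_{j,s}(\bm x)=\Bigl\lfloor\frac{2\,\Phi_{g_{j,s}}(\bm x)}{w_j}\Bigr\rfloor\bmod7KM_j .
\]

\begin{thm}\label{thm_2}\textup{($N=2$)}
For any $\bm\theta$ and any $\bm\xi=(\xi_{j,s})$ with $\xi_{j,s}\in\mathbb Z_{7KM_j}$, the set
\[
\mathcal E(n;\bm\theta,\bm\xi)=\bigl\{\bm x\in\mathcal C_\kappa(n;\bm\theta):\ G_{j,s}(\bm x)=\xi_{j,s}\text{ for all }j\in\mathcal J,\ 0\le s\le3\bigr\}
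\]
is an $(n,2;B^{I(2)})$-reconstruction code. For some $\bm\theta$ and $\bm\xi$, its redundancy is at most $\log n+O(\sqrt{\log n\log\log n})$.
\end{thm}
\begin{IEEEproof}
Suppose that two distinct codewords satisfy $|I_2(\bm x)\cap I_2(\bm y)|\ge2$, and take the $3$-decomposition from Lemma~\ref{lem_left}. Its span satisfies $K^\kappa<L\le n$. Let $j$ be the largest index with $T_j\ge L$. Then $j\in\mathcal J$. We omit the subscript $j$ from $T,M,c,w$. By \eqref{eq_small},
\begin{equation}\label{eq_scale}
4w\le8T^{4/5}\le T^{9/10}<L\le T .
\end{equation}

In \eqref{eq_block}, we have $\tau\ge3w$ exactly when $\lfloor t/w\rfloor\equiv s+3\pmod4$. Each position $p_i$ thus rules out one of the four values of $s$, and we can choose $s$ such that
\[
p_i=sw+4w\beta_i+\tau_i,\qquad0\le\tau_i<3w\qquad(i=1,2,3).
\]
Let $g=g_{j,s}$. Then $g(p_i)=wc(\beta_i)$ for all $i$.

By \eqref{eq_scale}, we have $\beta_1\le\beta_2\le\beta_3$ and $0<\beta_3-\beta_1\le T$. By \eqref{eq_rel} and $\sqrt L\le w$,
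\[
4w\Bigl|\sum_i\delta_i\beta_i\Bigr|=\Bigl|\sum_i\delta_i(p_i-\tau_i)\Bigr|\le K\sqrt L+9Kw\le10Kw .
\]
So Lemma~\ref{lem_B} applies, and the integer $Z=\sum_i\delta_ic(\beta_i)$ satisfies $1\le|Z|\le3KM$.

The number $m$ of corners of $g$ in $[p_1,p_3]$ satisfies $m+1\le L/w+2\le3T^{1/5}$. Lemma~\ref{lem_sum} and \eqref{eq_small} give
\[
|\Phi_g(\bm x)-\Phi_g(\bm y)-wZ|\le3KMT^{7/10}\le\tfrac38T^{4/5}\le\tfrac w2 .
\]
Hence the distance between $2\Phi_g(\bm x)/w$ and $2\Phi_g(\bm y)/w$ is at least $1$ and at most $6KM+1$. Both bounds are integers, so they also hold for the distance between the floors. As $6KM+1<7KM$, we get $G_{j,s}(\bm x)\ne G_{j,s}(\bm y)$, a contradiction.

For the redundancy, the logarithm of the number of choices of $\bm\xi$ is
\[
4\sum_{j\in\mathcal J}\log(7KM_j)=O\Bigl(\sum_{j\in\mathcal J}\sqrt{\log T_j\log K}\Bigr)
=O\Bigl(\sqrt{\log n\log K}\,\sum_{j\ge0}(9/10)^{j/2}\Bigr).
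\]
This is $O(\sqrt{\log n\log\log n})$. The claim follows from Theorem~\ref{thm_3} and the pigeonhole principle.
\end{IEEEproof}

\begin{rmk}
Apart from the coloring $\psi$, everything in the two constructions is computable in time polynomial in $n$. Sima, Raviv and Bruck \cite[Theorem 2]{SRB} give explicit checksums of $O(\log\ell)$ bits that separate any two distinct binary sequences of length $\ell$ with intersecting $2$-insertion balls. We may take for $\psi$ these checksums of the $\lceil\log q\rceil$ binary digit sequences of a window, which keeps $\log Q=O(\log\log n)$. Membership in the codes can then be tested in polynomial time. Decoding is also polynomial, since one can try the $O(n^2)$ subsequences of length $n$ of one read.
\end{rmk}

Sun and Ge \cite[Theorem 1]{SG25} proved that $|D_t(\bm x)\cap D_t(\bm y)|\le|I_t(\bm x)\cap I_t(\bm y)|$ for $\bm x,\bm y\in\Sigma_q^n$. Our codes therefore also work for two deletions, and Lemma~\ref{lem_lower} gives the following.

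\begin{cor}\label{cor_main}
For every fixed $q\ge2$ and for $B\in\{B^{I(2)},B^{D(2)}\}$,
\[
\rho_q(n,2;B)=\log n+O\bigl(\sqrt{\log n\log\log n}\bigr),
\]
and $\rho_q(n,N;B)=\log n+O(\log\log n)$ for every fixed $N\ge3$.
\end{cor}

We end with the resulting picture for the binary two-insertion channel. The cases $N=2,3,4$ are new, and the cases $N\ge5$ are from the main theorem of \cite{YLZG}.

\begin{thm}
\[
\rho_2(n,N;B^{I(2)})=
\begin{cases}
\log n+O\bigl(\sqrt{\log n\log\log n}\bigr),&\text{if }N=2,\\
\log n+O(\log\log n),&\text{if }3\le N\le6,\\
\log n+O(1),&\text{if }7\le N\le n+3,\\
\log\log n+O(1),&\text{if }n+4\le N\le2n+4,\\
0,&\text{if }N>2n+4.
\end{cases}
\]
\end{thm}

\section{Conclusion}\label{sec_con}
Given two distinct reads, two insertions or two deletions can be corrected with asymptotically the same redundancy as one such error requires with a single read. For the binary two-insertion channel, the leading term now remains unknown only for $N=1$, where its coefficient lies between $2$ and $3$ \cite{Lev66,EnGad}. We leave the following questions.
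\begin{enumerate}[(1)]
\item Is $\rho_q(n,2;B^{I(2)})=\log n+O(\log\log n)$? We do not even know whether $\rho_q(n,2;B^{I(2)})-\log n$ is unbounded.
\item We choose the values of the checksums by the pigeonhole principle. Can the same redundancies be reached with an efficient encoder?
\item Two sequences with one common read may differ in four distant patches. Can slowly varying checksums separate all such pairs with $(3-\varepsilon)\log n$ bits for some $\varepsilon>0$?
\end{enumerate}

\appendices
\section{The Proof of Lemma~\ref{lem_sum}}\label{app_sum}
\begin{IEEEproof}
For $1\le i\le k$, write $\bm u_i=\bm u_i'\bm u_i''$ with $|\bm u_i'|=\min\{2P,|\bm u_i|\}$. Let $X_i$ be the interval occupied by $\bm a_i\bm u_i'$ in $\bm x$, and $Y_i$ the interval occupied by $\bm b_i\bm u_i'$ in $\bm y$. Let $J_i$ be the interval occupied by $\bm u_i''$ in $\bm x$, and $J_0$ the one occupied by $\bm u_0$. Note that $e_0=e_k=0$. By (W2),
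\begin{equation}\label{eq_shift}
\varphi_t(\bm x)=\varphi_{t+e_i}(\bm y)\qquad(t\in J_i,\ 0\le i\le k).
\end{equation}
For the same reason, the terms coming from $\bm u_{i-1}$ and $\bm u_i''$ cancel in the definition of $\delta_i$. The remaining terms equal the corresponding weights in $\bm x$ and $\bm y$, because $\bm u_{i-1}$ either is a prefix of both sequences or has length at least $2P$. Thus
\begin{equation}\label{eq_charge}
\delta_i=\sum_{t\in X_i}\varphi_t(\bm x)-\sum_{t\in Y_i}\varphi_t(\bm y).
\end{equation}
Since $|X_i|,|Y_i|\le52P$, we get $|\delta_i|\le104PA=O(P^{12})$, which is at most $K$ for large $n$.

By \eqref{eq_shift},
\begin{align*}
\Phi_g(\bm x)-\Phi_g(\bm y)={}&\sum_{i=1}^k\Bigl(\sum_{t\in X_i}g(t)\varphi_t(\bm x)-\sum_{t\in Y_i}g(t)\varphi_t(\bm y)\Bigr)\\
&+\sum_{i=1}^{k-1}\sum_{t\in J_i}\bigl(g(t)-g(t+e_i)\bigr)\varphi_t(\bm x).
\end{align*}
Every $t\in X_i\cup Y_i$ has $|t-p_i|\le53P$, and hence $|g(t)-g(p_i)|\le53P\lambda$. By \eqref{eq_charge}, the first line on the right equals $\sum_i\delta_ig(p_i)+O(\lambda AP^2)$.

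For the second line, fix $1\le i<k$. We have $J_i\subseteq[p_1+1,p_k-1]$ and $|g(t)-g(t+e_i)|\le2\lambda$. At most $3m$ points of $J_i$ are within distance one of a corner, and they contribute at most $6m\lambda A$ in absolute value. The other points form at most $m+1$ intervals, each of size at most $L$. If $[t',t'']$ is one of them, then $g$ is affine on $[t'-2,t''+2]$, so $g(t)-g(t+e_i)$ is constant on $[t',t'']$. By \eqref{eq_bal}, this interval contributes at most $2\lambda A\sqrt{PL}$ in absolute value.

As $A=O(P^{11})$ and $L\ge1$, the total error is $O(P^{13}\lambda(m+1)\sqrt L)$, with an implied constant depending only on $q$. For large $n$, this is at most $K\lambda(m+1)\sqrt L$.
\end{IEEEproof}

\section{The Proof of Lemma~\ref{lem_B}}\label{app_B}
\begin{IEEEproof}
We will use the following fact twice. If $\delta_1,\delta_2,\delta_3$ are nonzero and sum to zero, then for real vectors $\bm v_1,\bm v_2,\bm v_3$ and the Euclidean norm,
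\begin{equation}\label{eq_convex}
\sum_i\delta_i\bm v_i=\bm0\ \text{ and }\ \sum_i\delta_i\|\bm v_i\|^2=0\quad\Longrightarrow\quad\bm v_1=\bm v_2=\bm v_3 .
\end{equation}
Indeed, the pair of hypotheses is invariant under translation, so we may assume that $\bm v_3=\bm0$. Then $\bm v_2=-(\delta_1/\delta_2)\bm v_1$, and the second sum equals $-(\delta_1\delta_3/\delta_2)\|\bm v_1\|^2$. Hence $\bm v_1=\bm v_2=\bm0$.

Put
\[
\nu=\Bigl\lceil\sqrt{\log T/\log K}\Bigr\rceil,\qquad\eta=\lceil T^{1/\nu}\rceil,\qquad R=2K\eta,
\]
so that $R^\nu>T$. For $\beta\in\mathbb Z$, let $\bm v(\beta)=(v_0(\beta),\ldots,v_{\nu-1}(\beta))$ be the vector of base-$R$ digits of $\beta\bmod R^\nu$. Give $\beta$ the color
\[
\Bigl(\beta\bmod(4K+1),\ \bigl(\lfloor v_l(\beta)/\eta\rfloor\bigr)_{0\le l<\nu},\ \|\bm v(\beta)\|^2\Bigr).
\]
There are at most $C=(4K+1)(2K)^\nu\nu R^2$ colors. Number them, and let $\chi(\beta)\in[0,C-1]$ be the number of the color of $\beta$. Define
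\[
c(\beta)=\chi(\beta)+3KC\chi(\beta)^2,\qquad M=3KC^3 .
\]
Then $0\le c(\beta)<M$. Since $T\ge K\ge2$, we have $\log M=O(\nu\log K+\nu^{-1}\log T)=O(\sqrt{\log T\log K})$, with absolute implied constants.

Let $\delta_i,\beta_i$ be as in the lemma, and suppose that $\sum_i\delta_ic(\beta_i)=0$. Then $\sum_i\delta_i\chi(\beta_i)$ is a multiple of $3KC$ with absolute value less than $3KC$. So it vanishes, and hence so does $\sum_i\delta_i\chi(\beta_i)^2$. By \eqref{eq_convex}, the three $\beta_i$ have the same color.

The first component of the color shows that $\sum_i\delta_i\beta_i$ is divisible by $4K+1$. Its absolute value is at most $4K$, so it is zero. Writing $\omega_l=\sum_i\delta_iv_l(\beta_i)$, we obtain
\[
\sum_{l=0}^{\nu-1}\omega_lR^l\equiv0\pmod{R^\nu}.
\]
The second component of the color gives
\[
|\omega_l|=\Bigl|\sum_{i=1}^2\delta_i\bigl(v_l(\beta_i)-v_l(\beta_3)\bigr)\Bigr|\le2K(\eta-1)<R .
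\]
A first nonzero $\omega_l$ would be divisible by $R$, so all $\omega_l$ vanish. That is, $\sum_i\delta_i\bm v(\beta_i)=\bm0$. The third component gives $\sum_i\delta_i\|\bm v(\beta_i)\|^2=0$. By \eqref{eq_convex}, the three digit vectors coincide, so the $\beta_i$ are congruent modulo $R^\nu$. This contradicts $0<\max_i\beta_i-\min_i\beta_i\le T<R^\nu$.
\end{IEEEproof}

\end{document}
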